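\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LieG}{{\mathsf G}}
\newcommand{\LieH}{{\mathsf H}}
\newcommand{\LieT}{{\mathsf T}}
\newcommand{\LieSO}{{\mathsf{SO}}}
\newcommand{\LieSU}{{\mathsf{SU}}}
\newcommand{\lieG}{{\mathfrak g}}
\newcommand{\lieH}{{\mathfrak h}}
\newcommand{\lieT}{{\mathfrak t}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\title{$\Gamma$-structures and products of spheres}
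\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed oriented manifolds that carry a $\Gamma$-structure in
the sense of \textsc{Hopf}. They are the manifolds that admit maps of non-zero
degree both from and to a product of odd dimensional spheres. Equivalently,
they satisfy three independent conditions, one of which is freeness of the
rational cohomology algebra. The nilpotent case is due to \textsc{Hanke} and
\textsc{Quast}. We also decide when the $\Gamma$-structure can be chosen with
a left unit, and which fundamental groups occur.

On the geometric side we prove that the canonical product of any compact
oriented symmetric space with free rational cohomology is a
$\Gamma$-structure. The isotropy groups in the transvection group are then
automatically connected, which answers a question of the same authors.
\end{abstract}

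\maketitle

\section*{Introduction}

Let $M$ be a closed connected oriented manifold. Following \textsc{Hopf}
\cite{Ho}, a continuous map
\[
   \psi : M\times M\to M
\]
is called a \emph{$\Gamma$-structure}, and $M$ a \emph{$\Gamma$-manifold}, if
both $\psi_x=\psi(x,-)$ and $\psi^y=\psi(-,y)$ have non-zero degree. Compact
connected Lie groups are examples. So are the odd dimensional spheres, with
$\psi(x,y)=2\langle x,y\rangle x-y$, and their products. \textsc{Hopf}'s
theorem says that the rational cohomology of a $\Gamma$-manifold is a
\emph{free algebra}, by which we always mean a free graded commutative
$\Q$-algebra. For a finite complex the generators of such an algebra have odd
degrees.

\textsc{Hanke} and \textsc{Quast} \cite[Thm.\ 1]{HQ} proved the converse for
manifolds that are nilpotent as topological spaces. (For related earlier work
on H-spaces modulo finite groups see \textsc{Arkowitz} and \textsc{Curjel}
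\cite{AC}.) They also recorded an observation of \textsc{Kotschick} that
fundamental groups of $\Gamma$-manifolds are virtually abelian
\cite[Lem.\ 12]{HQ}. To our knowledge these are the best results so far.
They leave a gap: nilpotency is not necessary, and free cohomology together
with an abelian fundamental group is not sufficient.

In Section \ref{SEC:spheres} we close this gap. We write $\wt M$ for the
universal cover of $M$ and $T^k$ for the $k$-dimensional torus, $T^0$ being a
point. A module over a group is \emph{nilpotent} if a power of the
augmentation ideal annihilates it.

\begin{thm}\label{THM:main}
Let $M$ be a closed connected oriented manifold with first Betti number $k$.
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $M$ admits a $\Gamma$-structure.
\item There are a product $S$ of odd dimensional spheres and maps $S\to M$
and $M\to S$ of non-zero degree.
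\item $M$ has the following three properties.
\begin{itemize}
\item[\rm (F)] $H^*(M;\Q)$ is a free algebra.
\item[\rm (N)] $H_*(\wt M;\Q)$ is a nilpotent $\pi_1(M)$-module.
\item[\rm (T)] There is a map $T^k\to M$ such that the image of $\pi_1(T^k)$
has finite index in $\pi_1(M)$.
\end{itemize}
\end{enumerate}
In this case $\pi_1(M)$ acts trivially on $H_*(\wt M;\Q)$, and the centre of
$\pi_1(M)$ has finite index.
\end{thm}

None of (F), (N), (T) follows from the other two. For $k\le2$, condition (T)
just says that the centre of $\pi_1(M)$ has finite index. From $k=3$ on it is
not a condition on the fundamental group alone, and it detects torsion. For
instance, the manifold $W=\LieSU_3/\LieSO_3$ is a simply connected rational
homology $5$-sphere, and $(T^2\times S^3)\#W$ is a $\Gamma$-manifold, whereas
$T^5\#W$ is not (Remarks \ref{REM:N}--\ref{REM:three}). For rational homology
spheres Theorem \ref{THM:main} is close to a result of \textsc{Goldstein} and
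\textsc{Haj\l asz} \cite{GH}: for $n\geq2$ there is a map $S^n\to M$ of
non-zero degree if and only if $\wt M$ is a rational homology $n$-sphere.

An H-space structure has a two-sided unit, and spheres show that this cannot
be achieved in general. One-sided units are governed by a finiteness
condition.

\begin{thm}\label{THM:unit}
For a closed connected oriented manifold $M$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $M$ admits a $\Gamma$-structure with $\psi_x=\id_M$ for some $x\in M$.
\item $M$ admits a $\Gamma$-structure with $\deg\psi_x=\pm1$.
\item $M$ is a $\Gamma$-manifold with finitely generated homotopy groups.
\item $M$ satisfies {\rm (F)} and {\rm (N)}, its homotopy groups are finitely
generated, and the centre of $\pi_1(M)$ has finite index.
\end{enumerate}
These conditions hold whenever $M$ is nilpotent and $H^*(M;\Q)$ is free.
\end{thm}

Thus we obtain more than \cite[Thm.\ 1]{HQ} in the nilpotent case as well.
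The next two consequences complete \cite[Cor.\ 2]{HQ} for compact groups, and
\cite[Lem.\ 12]{HQ}, to necessary and sufficient conditions.

\begin{cor}\label{COR:homogeneous}
Let $\LieG$ be a compact connected Lie group and $\LieH<\LieG$ a closed
subgroup with identity component $\LieH_0$. Then $M=\LieG/\LieH$ is
(orientable and) a $\Gamma$-manifold if and only if $H^*(\LieG/\LieH_0;\Q)$
is a free algebra. In this case there is a $\Gamma$-structure of the form
$\psi(x,y)=\gamma(x)\cdot y$ with a continuous map $\gamma:M\to\LieG$.
\end{cor}

\begin{cor}\label{COR:groups}
A group is the fundamental group of a $\Gamma$-manifold if and only if it is
finitely generated and its centre has finite index.
\end{cor}

Now let $P$ be a compact connected Riemannian symmetric space with geodesic
symmetries $s_x$. Its \emph{canonical product} is
\[
   \Theta:P\times P\to P,\qquad \Theta(x,y)=s_x(y).
\]
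Let $\LieG$ be the transvection group of $P$, that is, the compact connected
group of isometries generated by the maps $s_xs_y$, and let $\LieH<\LieG$ be
the isotropy group of a point. Extending work of \textsc{Albers,
Frauenfelder} and \textsc{Solomon} \cite{AFS} on Lagrangian Grassmannians,
\textsc{Hanke} and \textsc{Quast} \cite[Thm.\ 3]{HQ} showed that, if $\LieH$
is connected, $\Theta$ is a $\Gamma$-structure exactly when $H^*(P;\Q)$ is
free. Their proof uses the classification of symmetric spaces and degree
computations of \textsc{Araki} \cite{Ar}. They asked whether an oriented $P$
with disconnected $\LieH$ can have free rational cohomology. In Section
\ref{SEC:symmetric} we show, without using the classification, that it
cannot.

\begin{thm}\label{THM:symmetric}
For every compact connected oriented symmetric space $P$ the following are
equivalent.
\begin{enumerate}[\rm (i)]
\item $H^*(P;\Q)$ is a free algebra.
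\item $P$ admits a $\Gamma$-structure.
\item The canonical product $\Theta$ is a $\Gamma$-structure.
\end{enumerate}
In this case $\LieH$ is connected and
$\deg\Theta^y=2^{\rank\LieG-\rank\LieH}$.
\end{thm}

The equivalence of (i) and (ii) does not extend to oriented homogeneous
spaces, see Remark \ref{REM:N}.

The paper \cite{HQ} also asks for a geometric construction of
$\Gamma$-structures on complex and quaternionic Stiefel manifolds. Corollary
\ref{COR:homogeneous} provides structures on them for which all $\psi_x$ are
isometries, as for $\Theta$. However, $\gamma$ is obtained by homotopy theory,
and we do not give a formula for it.

\section{Products of spheres and $\Gamma$-structures}\label{SEC:spheres}

In this section manifolds are closed, connected and oriented unless we say
otherwise. They have the homotopy type of finite CW complexes \cite{KS}. By
Poincar\'e duality a map of non-zero degree is injective in rational
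cohomology and surjective in rational homology. In particular the maps in
Theorem \ref{THM:main}\,(ii) induce isomorphisms in rational cohomology.

We begin with two standard facts.

\begin{lem}\label{LEM:spheres}
Let $X$ be a connected finite CW complex such that $H^*(X;\Q)$ is free on
generators $y_1,\dots,y_m$ of degrees $d_1,\dots,d_m$. Put
$S=S^{d_1}\times\dots\times S^{d_m}$.
\begin{enumerate}[\rm (a)]
\item A map $b:S\to X$ induces an isomorphism in rational cohomology if and
only if the matrix $\big(\langle y_j,b_*[S^{d_i}]\rangle\big)_{i,j}$ is
invertible.
\item There is a map $a:X\to S$ inducing an isomorphism in rational
cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix in (a) describes $b^*$ on indecomposables. So it is invertible if
and only if $b^*$ is onto, and both algebras have dimension $2^m$.

Part (b) is due to \textsc{Serre} \cite[Chap.\ V]{Se}. For odd $d$ the
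mapping telescope of self maps of $S^d$ of degrees $2,3,4,\dots$ is a
$K(\Q,d)$, and any map from $X$ to it lands in a finite stage. Hence there
are maps $X\to S^{d_j}$ pulling back the generator to a non-zero multiple of
$y_j$. Let $a$ have these components.
\end{proof}

\begin{lem}\label{LEM:groups}
Let $\pi$ be a finitely generated group and $k=\dim H_1(\pi;\Q)$.
\begin{enumerate}[\rm (a)]
\item If the centre of $\pi$ has finite index, then the surjection
$\pi\to H_1(\pi;\Z)/{\rm torsion}\cong\Z^k$ has finite kernel.
\item A homomorphism $\Z^k\to\pi$ has image of finite index if and only if
it induces an isomorphism on $H_1(-;\Q)$ and the centre of $\pi$ has finite
index.
\end{enumerate}
\end{lem}

\begin{proof}
Under the assumption of (a) the commutator subgroup is finite by
\textsc{Schur}'s theorem. This gives (a) and the `if' part of (b).
Conversely, an image of finite index contains a free abelian normal subgroup
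$A$ of finite index in $\pi$, and $\rank A\le k$. As $\pi/A$ is finite,
$H_1(\pi;\Q)$ is the space of coinvariants of $A\otimes\Q$ under conjugation.
Hence $\rank A=k$, the subgroup $A$ is central, and $\Q^k\to H_1(\pi;\Q)$ is
onto.
\end{proof}

We first derive the restrictions on $\Gamma$-manifolds. The point is that
self maps of non-zero degree control the homology of the universal cover,
although the latter need not be compact.

\begin{lem}\label{LEM:onto}
Let $M$ be a manifold with virtually abelian fundamental group $\pi$, and let
$h:M\to M$ be a based map of non-zero degree. Then $h_*:\pi\to\pi$ has finite
kernel, and the based lift $\wt h:\wt M\to\wt M$ is surjective in rational
homology. If $\deg h=\pm1$, then $\wt h$ is surjective in integral homology.
\end{lem}

\begin{proof}
The map $h$ lifts to $h':M\to M'$, where $M'$ is the cover belonging to
$B=h_*(\pi)$. Since $\deg h\ne0$, this cover is finite, and
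$\deg h=[\pi:B]\deg h'$. If $A<\pi$ is free abelian of finite index, then
$h_*(A)$ has finite index, too, and hence the same rank as $A$. So $h_*$ is
injective on $A$, and $C=\ker h_*$ is finite.

Consider the local system $\mathcal N=\Q[B]$ on $M'$. By Poincar\'e duality
each class in $H_*(M';\mathcal N)$ has the form $z\cap[M']$ with
$z\in H^*(M';\mathcal N)$, and
\[
   h'_*\big(h'^*z\cap[M]\big)=\deg(h')\cdot z\cap[M'].
\]
Thus $H_*(M;h'^*\mathcal N)\to H_*(M';\mathcal N)$ is onto. Since
$h'^*\mathcal N=\Q[\pi/C]$, this is the map
$H_*(\wt M/C;\Q)\to H_*(\wt M;\Q)$ induced by $\wt h$. The finite covering
$\wt M\to\wt M/C$ is surjective in rational homology by the transfer, and the
first claim follows.

If $\deg h=\pm1$, then $B=\pi$. Being finitely generated and residually
finite, $\pi$ is Hopfian, so $C=1$. The same argument now works with
$\mathcal N=\Z[\pi]$.
\end{proof}

\begin{prop}\label{PROP:necessary}
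Let $\psi$ be a $\Gamma$-structure on $M$ and $\pi=\pi_1(M)$. Then the centre
of $\pi$ has finite index, $\pi$ acts trivially on $H_*(\wt M;\Q)$, and
{\rm (T)} holds. If $\deg\psi_x=\pm1$, then all homotopy groups of $M$ are
finitely generated.
\end{prop}

\begin{proof}
After a homotopy we have $\psi(o,o)=o$ for a base point $o$. Put
$f=\psi(-,o)$ and $g=\psi(o,-)$. Then
$\psi_*(\alpha,\beta)=f_*(\alpha)g_*(\beta)$ for $\alpha,\beta\in\pi$. The
subgroups $f_*(\pi)$ and $g_*(\pi)$ have finite index and commute with each
other, so $\pi$ is virtually abelian. This is the argument of
\cite[Lem.\ 12]{HQ}; compare also \cite{KL}. Consequently the rings $\Z[\pi]$
and $\Q[\pi]$ are Noetherian, and the homology of $\wt M$ with coefficients
in $\Z$ or $\Q$ is a finitely generated module over the respective ring.

\emph{The centre.} Choose a free abelian normal subgroup $A<\pi$ of finite
index with $g_*(A)\subset f_*(\pi)$. For $\alpha\in A$ and $\beta\in\pi$ the
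elements $g_*(\alpha)$ and $g_*(\beta)$ commute. Hence
$[\alpha,\beta]\in A\cap\ker g_*$, and this group is trivial because
$\ker g_*$ is finite by Lemma \ref{LEM:onto}. So $A$ is central.

\emph{The action.} Let $\wt\psi:\wt M\times\wt M\to\wt M$, $\wt f$ and
$\wt g$ be the based lifts, and let $\wt o$ be the base point of $\wt M$.
Since $\wt M$ is path connected, the deck transformations satisfy
\begin{equation}\label{EQ:deck}
   g_*(\beta)\circ\wt f=\wt\psi(-,\beta\wt o)\simeq\wt f,\qquad
   f_*(\alpha)\circ\wt g=\wt\psi(\alpha\wt o,-)\simeq\wt g .
\end{equation}
By Lemma \ref{LEM:onto} both $\wt f_*$ and $\wt g_*$ are surjective on
$E=H_*(\wt M;\Q)$. The first relation in \eqref{EQ:deck} therefore shows that
$g_*(\pi)$ acts trivially on $E$. This subgroup has finite index and $E$ is
finitely generated over $\Q[\pi]$, so $\dim_\Q E<\infty$. It follows that
$\wt g_*$ is bijective on $E$. For every $\beta\in\pi$ the identity
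$\wt g\circ\beta=g_*(\beta)\circ\wt g$ gives $\wt g_*\beta_*=\wt g_*$ on $E$,
and thus $\beta_*=\id$.

\emph{The torus.} For $k=0$ the group $\pi$ is finite by Lemma
\ref{LEM:groups}\,(a). For $k\geq1$ define $\psi_j:M^j\to M$ by
$\psi_1=\id$ and
\[
   \psi_{j+1}(x_1,\dots,x_{j+1})=\psi\big(\psi_j(x_1,\dots,x_j),x_{j+1}\big).
\]
The restriction $h_i$ of $\psi_k$ to the $i$-th factor is a composition of
copies of $f$ and $g$, and so induces an automorphism of $H_1(M;\Q)$. We can
therefore choose based loops $\ell_1,\dots,\ell_k:S^1\to M$ such that the
loops $h_i\circ\ell_i$ represent a basis of $H_1(M;\Q)$. Then
$\psi_k\circ(\ell_1\times\dots\times\ell_k):T^k\to M$ induces an isomorphism
on $H_1(-;\Q)$, and (T) follows from Lemma \ref{LEM:groups}\,(b).

\emph{Degree one.} If $\deg g=\pm1$, then Lemma \ref{LEM:onto} and the second
relation in \eqref{EQ:deck} show that $f_*(\pi)$ acts trivially on
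$H_*(\wt M;\Z)$. As before, $H_*(\wt M;\Z)$ is then a finitely generated
abelian group. By \textsc{Serre}'s theorem \cite{Se} each homotopy group of
$\wt M$ is finitely generated.
\end{proof}

We turn to the construction of $\Gamma$-structures. Postnikov towers of the
spaces in question need not have principal refinements, and the homotopy
groups need not be finitely generated. So we do not construct self maps of
Postnikov sections as in \cite{HQ}. Instead we add one sphere at a time to
the source of a given map.

Up to the end of Proposition \ref{PROP:extension}, let $X$ be a connected
finite CW complex that satisfies (F) and (N) and whose fundamental group
$\pi$ has centre of finite index. Choose free generators of $H^*(X;\Q)$
consisting of a basis of $H^1(X;\Q)$ and classes $x_1,\dots,x_r$ of odd
degrees $n_i\ge3$ which come from integral classes. Together with the
classifying map of the universal cover, these integral classes define a map
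\[
   \varphi:X\to Y:=K(\pi,1)\times K(\Z,n_1)\times\dots\times K(\Z,n_r).
\]

\begin{lem}\label{LEM:fibre}
The homotopy fibre $F$ of $\varphi$ is simply connected, and its homotopy
groups are torsion groups. They are finite if the homotopy groups of $X$ are
finitely generated.
\end{lem}

\begin{proof}
By Lemma \ref{LEM:groups}\,(a) the algebra $H^*(K(\pi,1);\Q)$ is the exterior
algebra on $H^1(X;\Q)$. So $\varphi$ induces an isomorphism in rational
cohomology, and hence in rational homology. It is also an isomorphism on
$\pi_1$, and $\pi_2(Y)=0$. Thus $F$ is simply connected.

Regard $\varphi$ as an inclusion and put $N_j=H_j(\wt Y,\wt X;\Q)$. The group
$\pi$ acts trivially on $H_*(\wt Y;\Q)$ and nilpotently on $H_*(\wt X;\Q)$,
so each $N_j$ is a nilpotent module. Suppose that $j$ is minimal with
$N_j\neq0$. The Cartan--Leray spectral sequence identifies the coinvariants
of $N_j$ with $H_j(Y,X;\Q)=0$. But a non-zero nilpotent module has non-zero
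coinvariants. Hence $\wt X\to\wt Y$ is a rational homology isomorphism.

By the Whitehead--Serre theorem for simply connected spaces, which needs no
finiteness assumption \cite[Thm.\ 8.6]{FHT}, the map $\wt X\to\wt Y$ is an
isomorphism on $\pi_*\otimes\Q$. Both assertions now follow from the long
exact homotopy sequence.
\end{proof}

The next proposition is in the spirit of the theory of evaluation subgroups
of \textsc{Gottlieb} \cite{Go}. For simply connected $X$ and $u=\id$,
part (a) can be deduced from \textsc{Lang}'s localization theorem for these
groups \cite{La}.

\begin{prop}\label{PROP:extension}
Let $K$ be a connected finite CW complex and $u:K\to X$ a based map.
\begin{enumerate}[\rm (a)]
\item For each $i\in\{1,\dots,r\}$ the map $u$ extends from $\{*\}\times K$
to a map $U:S^{n_i}\times K\to X$ such that
$\langle x_j,U_*[S^{n_i}\times\{*\}]\rangle$ is non-zero for $j=i$ and zero
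for $j\ne i$.
\item Assume that the homotopy groups of $X$ are finitely generated, and let
$z\in\pi$ be central. Then $u$ extends to a map $U:S^1\times K\to X$ whose
restriction to $S^1\times\{*\}$ represents a positive power of $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $\varphi$ by a fibration. Composition with $\varphi$ then gives a
fibration of spaces of unbased maps
\begin{equation}\label{EQ:fibration}
   L\longrightarrow\Map(K,X)\longrightarrow\Map(K,Y),
\end{equation}
where the fibre $L$ over $\varphi u$ is the space of lifts of $\varphi u$.

Let $K''\subset K'$ be subcomplexes of $K$ that differ by one cell of
dimension $d$. Restriction of lifts from $K'$ to $K''$ is a fibration, each of
whose fibres is empty or homotopy equivalent to $\Omega^dF$. As $K$ has
finitely many cells, induction and Lemma \ref{LEM:fibre} show that
$\pi_j(L)$ is a torsion group for all $j\ge1$ and all base points. Under the
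assumption of (b) they also show that $\pi_0(L)$ is finite.

(a) Take a topological abelian group as a model for $K(\Z,n_i)$, and let the
based map $\iota:S^{n_i}\to K(\Z,n_i)$ represent the generator of
$\pi_{n_i}$. Define
\[
   S^{n_i}\times K\to Y,\qquad (s,t)\mapsto\varphi u(t)+\iota(s),
\]
where the addition takes place in the corresponding factor of $Y$. The adjoint
is a class $\omega\in\pi_{n_i}(\Map(K,Y),\varphi u)$. Its boundary in
$\pi_{n_i-1}(L,u)$ has finite order $N$. By \eqref{EQ:fibration}, $N\omega$
lifts to $\pi_{n_i}(\Map(K,X),u)$. Let $U$ be the adjoint of a lift.
Evaluating at the base point of $K$, we see that the restriction of
$\varphi U$ to $S^{n_i}\times\{*\}$ represents $N[\iota]$, as required.

(b) Since $z$ is central, the map $S^1\vee K\to K(\pi,1)$ given by $z$ and
the first component of $\varphi u$ extends to $S^1\times K$. Extend the other
components of $\varphi u$ by means of the projection to $K$. We obtain a class
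$\omega\in\pi_1(\Map(K,Y),\varphi u)$. It acts on the finite set $\pi_0(L)$,
so some power $\omega^N$ with $N>0$ fixes the component of $u$. This power
lifts to $\pi_1(\Map(K,X),u)$, and the adjoint of a lift restricts to a
representative of $z^N$ on $S^1\times\{*\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
The implication (i) $\Rightarrow$ (iii) and the last assertion follow from
\textsc{Hopf}'s theorem and Proposition \ref{PROP:necessary}.

Assume (iii), and let $u:T^k\to M$ be as in (T). By Lemma
\ref{LEM:groups}\,(b) the centre of $\pi_1(M)$ has finite index and $u$
induces an isomorphism on $H_1(-;\Q)$. So the preceding discussion applies to
a finite complex $X\simeq M$. We use Proposition \ref{PROP:extension}\,(a)
first for $K=T^k$, then for $K=S^{n_1}\times T^k$, and so on. After $r$ steps
we arrive at a map
\[
   b:S:=S^{n_r}\times\dots\times S^{n_1}\times T^k\to M .
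\]
The matrix of Lemma \ref{LEM:spheres}\,(a) for $b$ consists of an invertible
block in degree one and an invertible diagonal block in higher degrees. Thus
$b$ induces an isomorphism in rational cohomology. Lemma
\ref{LEM:spheres}\,(b) provides a map $a:M\to S$ with the same property. Both
maps have non-zero degree, so (ii) holds.

Finally, if $a:M\to S$ and $b:S\to M$ have non-zero degree and $\mu$ is a
$\Gamma$-structure on $S$, then $b\circ\mu\circ(a\times a)$ is a
$\Gamma$-structure on $M$. Hence (ii) implies (i).
\end{proof}

For the last assertion of Theorem \ref{THM:unit} we need the following lemma.
Its proof, a familiar use of the exact sequence of \textsc{Stallings}
\cite{St}, does not involve $\Gamma$-structures. It therefore also answers the
question raised after \cite[Cor.\ 13]{HQ}, whether virtual commutativity of
the fundamental group can be shown directly.

\begin{lem}\label{LEM:nilpotent}
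If $M$ satisfies {\rm (F)} and $\pi=\pi_1(M)$ is nilpotent, then the centre
of $\pi$ has finite index.
\end{lem}

\begin{proof}
Let $\pi=C_1\supset C_2\supset\cdots$ be the lower central series. There is
an exact sequence
\[
   H_2(\pi;\Q)\to H_2(\pi/C_2;\Q)\to(C_2/C_3)\otimes\Q\to0 .
\]
By (F) the map $H^2(\pi/C_2;\Q)=\Lambda^2H^1(M;\Q)\to H^2(M;\Q)$ is
injective, and it factors through $H^2(\pi;\Q)$. So the first map in the
sequence is onto, and the finitely generated group $C_2/C_3$ is finite.
Commutators define surjections
$(C_j/C_{j+1})\otimes(\pi/C_2)\to C_{j+1}/C_{j+2}$. Hence $C_2$ is finite, and
so are all conjugacy classes. The centre is the intersection of the
centralizers of finitely many generators, and thus has finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:unit}]
Clearly (i) implies (ii). The implications (ii) $\Rightarrow$ (iii)
$\Rightarrow$ (iv) follow from Proposition \ref{PROP:necessary} and
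\textsc{Hopf}'s theorem.

Assume (iv), and replace $M$ by a homotopy equivalent finite complex $X$.
Choose central elements $z_1,\dots,z_k\in\pi_1(X)$ that represent a basis of
$H_1(X;\Q)$. Starting from $K=X$ and $u=\id$, apply Proposition
\ref{PROP:extension}\,(b) successively to $z_1,\dots,z_k$, and then part (a)
to $i=1,\dots,r$. The result is a map
\[
   \Phi:S\times X\to X,\qquad S=S^{n_r}\times\dots\times S^{n_1}\times T^k,
\]
with $\Phi(*,-)=\id$. By Lemma \ref{LEM:spheres}\,(a) the map $\Phi(-,*)$
induces an isomorphism in rational cohomology. With $a:X\to S$ as in Lemma
\ref{LEM:spheres}\,(b), put $\psi(x,y)=\Phi(a(x),y)$. Transported to $M$, this
is a $\Gamma$-structure with $\psi_x\simeq\id$. By the homotopy extension
property we can arrange that $\psi_x=\id$ for a given $x$. This proves (i).

A nilpotent finite complex has finitely generated homotopy groups, and its
fundamental group acts nilpotently on the homology of the universal cover
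\cite[Chap.\ II, \S 2]{HMR}. If it is a manifold with free rational
cohomology, it therefore satisfies (iv) by Lemma \ref{LEM:nilpotent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:homogeneous}]
Every finite connected cover $M'$ of a $\Gamma$-manifold $M$ is again a
$\Gamma$-manifold. Indeed, a map $S\to M$ as in Theorem
\ref{THM:main}\,(ii) lifts to a map from a finite connected cover of $S$ to
$M'$. This cover is homeomorphic to $S$, and $M'\to M\to S$ has non-zero
degree as well. By \textsc{Hopf}'s theorem the condition in the corollary is
thus necessary.

Conversely, assume that $\wh M=\LieG/\LieH_0$ has free rational cohomology.
This manifold is orientable and simple \cite[Lem.\ 10]{HQ}. By Theorems
\ref{THM:unit} and \ref{THM:main} there is a map
$b:S=S^{d_1}\times\dots\times S^{d_m}\to\wh M$, with all $d_i$ odd, that
induces an isomorphism in rational cohomology. We may assume that it is based.
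The homotopy groups of $\LieH_0$ in even degrees are finite. Hence a non-zero
multiple of $b|_{S^{d_i}}$ lifts along the projection $q:\LieG\to\wh M$ to a
based map $c_i:S^{d_i}\to\LieG$. Define $c:S\to\LieG$ by
$c(s_1,\dots,s_m)=c_1(s_1)\cdots c_m(s_m)$. By Lemma \ref{LEM:spheres}\,(a),
$qc$ induces an isomorphism in rational cohomology.

In particular $q^*$ is injective. The deck transformations of $\wh M\to M$ are
covered by right translations of $\LieG$, which are homotopic to the identity.
So they act trivially on $H^*(\wh M;\Q)$. It follows that $M$ is orientable
and that $H^*(M;\Q)\cong H^*(\wh M;\Q)$ is free. Let $a:M\to S$ be given by
Lemma \ref{LEM:spheres}\,(b), and put $\gamma=ca$. Then
$y\mapsto\gamma(x)\cdot y$ has degree one, and $x\mapsto\gamma(x)\cdot e\LieH$
has non-zero degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:groups}]
Necessity is part of Theorem \ref{THM:main}. Conversely, let $A<\pi$ be a free
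abelian central subgroup of finite index, and let $\lambda:\pi\to\Z^k$ be the
surjection from Lemma \ref{LEM:groups}\,(a). Together with an embedding
$\pi/A\to\LieSU_n$ it defines a homomorphism $\pi\to\R^k\times\LieSU_n$. This
is injective because $A\cap\ker\lambda=1$. Its image is discrete, since it
contains $\lambda(A)\times\{1\}$ with finite index. The quotient
$(\R^k\times\LieSU_n)/\pi$ has fundamental group $\pi$. It is also the
quotient of the compact connected Lie group $(\R^k/\lambda(A))\times\LieSU_n$
by a finite subgroup, and so a $\Gamma$-manifold by Corollary
\ref{COR:homogeneous}.
\end{proof}

The remaining remarks show that the conditions in Theorem \ref{THM:main} are
independent. The sphere $S^2$ satisfies (N) and (T), but not (F).

\begin{rem}[Condition (N)]\label{REM:N}
Let $\LieG=(\LieSO_3)^3$ and
\[
   \LieH_0=\{(t_1,t_2,t_3)\in(\LieSO_2)^3:\ t_1t_2t_3=1\}.
\]
Let $\LieH$ be generated by $\LieH_0$ and $(w,w,w)$, where $w\in\LieSO_3$ is an
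involution that inverts $\LieSO_2$ under conjugation. Then $\LieG/\LieH_0$ is
a circle bundle over $(S^2)^3$ whose Euler class is a non-zero multiple of the
sum of the three generators. By the Gysin sequence its reduced rational
cohomology is $\Q^2$ in degrees $2$ and $5$, is $\Q$ in degree $7$, and is zero
otherwise.

The deck involution over $M=\LieG/\LieH$ covers the product of the three
antipodal maps and reverses the circle. So it preserves the orientation, and it
acts by $-1$ on $H^2$ and, by duality, on $H^5$. Thus $M$ is an oriented
homogeneous rational homology $7$-sphere with finite fundamental group. It
satisfies (F) and (T). By Corollary \ref{COR:homogeneous} it is not a
$\Gamma$-manifold, so (N) fails.
\end{rem}

\begin{rem}[Condition (T)]\label{REM:T}
If $k\le2$, then every homomorphism $\Z^k\to\pi_1(M)$ is induced by a map
$T^k\to M$. Hence (T) is then equivalent to the centre having finite index, by
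Lemma \ref{LEM:groups}.

The $5$-manifold $W=\LieSU_3/\LieSO_3$ is a simply connected rational homology
sphere with $H_2(W;\Z)=\Z/2$. For any $5$-manifold $N$ the collapse
$N\#W\to N$ is an isomorphism on $\pi_1$. It induces rational homology
isomorphisms both of the manifolds and of their universal covers, because the
collapsed pieces are rationally acyclic. Consequently $(T^2\times S^3)\#W$ and
$T^5\#W$ satisfy (F) and (N).

The first manifold has fundamental group $\Z^2$, so it is a $\Gamma$-manifold.
Its second homotopy group is an infinite direct sum of copies of $\Z/2$.
Hence none of its finite covers is nilpotent, and by Theorem \ref{THM:unit} it
has no $\Gamma$-structure with $\deg\psi_x=\pm1$.

The second manifold does not satisfy (T). Otherwise we could lift a map as in
(T) to a finite cover and obtain a map $u:T^5\to T^5\#W\#\cdots\#W$ that is an
isomorphism on $\pi_1$. Its composition with the collapse to $T^5$ would be a
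homotopy equivalence. So $u$ would have degree $\pm1$ and be surjective on
$H_2(-;\Z)$. This is impossible, as the target has $\Z/2$-summands in addition
to $H_2(T^5;\Z)$.
\end{rem}

\begin{rem}[First Betti number three]\label{REM:three}
Condition (T) can already fail for $\pi_1(M)=\Z^3$ when (F) and (N) hold. Let
$X$ arise from the $2$-skeleton of $T^3$ by attaching a $3$-cell along twice
the homotopy class of the usual attaching map. There is a map $X\to T^3$ which
is the identity on the $2$-skeleton and has degree two on the top cell. For
corresponding finite covers $X'\to T'$ the image of $H_3(X';\Z)$ lies in
$2H_3(T';\Z)$. So no map $T^3\to X'$ is an isomorphism on $\pi_1$, and no map
$T^3\to X$ has $\pi_1$-image of finite index.

Let $N\subset\R^9$ be a regular neighbourhood of a $3$-dimensional polyhedron
homotopy equivalent to $X$, and let $M=\partial N$. By general position
$\pi_1(M)=\pi_1(N)=\Z^3$, so $M$ does not satisfy (T).

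Over $R=\Q[\Z^3]$ the cellular chain complexes of the universal covers of $X$
and $T^3$ are isomorphic. Hence $H_*(N;R)$ and $H^*(N;R)$ are the trivial
module $\Q$, concentrated in degrees $0$ and $3$, respectively. The duality
$H_j(N,M;R)\cong H^{9-j}(N;R)$ shows that $\wt M$ has the rational homology of
$S^5$, with trivial action. The spectral sequence of $\wt M\to M\to T^3$
collapses for degree reasons, and $H^*(M;\Q)$ is free on generators of degrees
$1,1,1,5$. Thus (F) and (N) hold.
\end{rem}

\section{Cartan maps and canonical products}\label{SEC:symmetric}

We now prove Theorem \ref{THM:symmetric}. In this section cohomology has real
coefficients unless indicated otherwise. For basic facts on symmetric spaces
we refer to \cite{He}.

Fix $o\in P$ with isotropy group $\LieH<\LieG$, and let
$\sigma(g)=s_o\,g\,s_o$. The involution $\sigma$ of $\LieG$ fixes $\LieH$
pointwise, and the Lie algebra $\lieH$ of $\LieH$ is its fixed point set in
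the Lie algebra $\lieG$ of $\LieG$. Let $\LieH_0$ be the identity component of
$\LieH$, and consider the projections
\[
   \LieG\stackrel{q}{\longrightarrow}\wh P:=\LieG/\LieH_0
   \stackrel{p}{\longrightarrow}P .
\]
Via $p^*$ we identify $H^*(P)$ with the subalgebra of $H^*(\wh P)$ fixed by the
finite deck group $\LieH/\LieH_0$. Since $\Theta_x$ is an isometry, what
matters is the degree of
\[
   \theta:=\Theta^o:P\to P,\qquad \theta(x)=s_x(o).
\]

We use the classical description of $H^*(\wh P)$ going back to
\textsc{H.\ Cartan}. Let $A$ be the quotient of the algebra
$\R[\lieH]^{\LieH_0}$ of invariant polynomials by the ideal generated by the
restrictions of all $\LieG$-invariant polynomials on $\lieG$ without constant
term. Polynomials of degree $j$ are placed in degree $2j$. Put
$\rho=\rank\LieG-\rank\LieH$. Symmetric pairs are Cartan pairs, and therefore
the following holds \cite[Thm.\ IV, p.\ 463, and p.\ 465]{GHV}.
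\begin{itemize}
\item The image of $q^*$ is the exterior algebra $\Lambda E$ on a graded
subspace $E$ of dimension $\rho$ of the space of primitive classes in
$H^*(\LieG)$.
\item There is an isomorphism of graded algebras
$H^*(\wh P)\cong A\otimes\Lambda E$, under which the kernel of $q^*$ is the
ideal generated by the elements of positive degree in $A$.
\end{itemize}

The first step is to realize the odd generators on $P$ itself, and not only on
$\wh P$. For this we use the \emph{Cartan map}
\[
   c:P\to\LieG,\qquad c(x)=s_xs_o .
\]
Its use for splitting the cohomology of $\LieG$ is classical, see
\textsc{Harris} \cite{Ha}.

\begin{lem}\label{LEM:cartan}
The map $q^*$ sends $V:=c^*(E)\subset H^*(P)$ isomorphically onto $E$, and
$\theta^*$ is multiplication by $2$ on $V$.
\end{lem}

\begin{proof}
For a primitive class $u\in H^*(\LieG)$ and maps $f_1,f_2$ into $\LieG$, the
pointwise product satisfies $(f_1f_2)^*u=f_1^*u+f_2^*u$. From
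$s_{g(o)}=g\,s_o\,g^{-1}$ we get $cpq(g)=g\,\sigma(g)^{-1}$, and hence
\[
   q^*p^*c^*u=u-\sigma^*u .
\]
The involution $\wh s(g\LieH_0)=\sigma(g)\LieH_0$ of $\wh P$ preserves the
space of $\LieG$-invariant forms and has differential $-\id$ at the origin. So
it acts on invariant $j$-forms, and thus on $H^j(\wh P)$, by $(-1)^j$. Since
$q\sigma=\wh s q$ and the classes in $E$ have odd degrees and lie in the image
of $q^*$, we have $\sigma^*=-\id$ on $E$. Therefore $q^*p^*c^*u=2u$ for
$u\in E$, which proves the first claim. The second one follows from
\[
   c(\theta(x))=s_{s_x(o)}s_o=s_xs_os_xs_o=c(x)^2. \qedhere
\]
\end{proof}

\begin{lem}\label{LEM:oriented}
If $P$ is oriented and $H^*(P)$ is generated by classes of odd degrees, then
$H^*(P)=\Lambda V$ and $A=\R$.
\end{lem}

\begin{proof}
By Lemma \ref{LEM:cartan} the subalgebra generated by $V$ is the exterior
algebra $\Lambda V$, and $q^*$ maps it isomorphically onto $\Lambda E$. The
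description of $\ker q^*$ and induction on the degree show that $A$ and $V$
together generate $H^*(\wh P)$.

Let $v_1,\dots,v_\rho$ be a homogeneous basis of $V$. As $A$ is concentrated
in even degrees, each class $y\in H^*(\wh P)$ of odd degree can be written as
$y=\sum v_ib_i$ with $b_i\in H^*(\wh P)$. The $v_i$ are fixed by the deck
group. If $y\in H^*(P)$, we may therefore average over this group and assume
that $b_i\in H^*(P)$. By our hypothesis the ideal of positive degree classes in
$H^*(P)$ is thus generated by $V$. Induction on the degree gives
$H^*(P)=\Lambda V$.

Because $P$ is oriented, the top degree of $\Lambda V\cong\Lambda E$ is
$\dim P$. But $A\otimes\Lambda E\cong H^*(\wh P)$ vanishes in degrees above
$\dim\wh P=\dim P$. This forces $A=\R$.
\end{proof}

\begin{lem}\label{LEM:connected}
If $A=\R$, then $\LieH$ is connected.
\end{lem}

\begin{proof}
The assumption implies that the restriction
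$\R[\lieG]^{\LieG}\to\R[\lieH]^{\LieH_0}$ is onto. Invariant polynomials
separate the orbits of a compact group. Hence two elements of $\lieH$ that are
conjugate under $\LieG$ are already conjugate under $\LieH_0$.

Next we recall why $\lieH$ contains a regular element of $\lieG$. Let
$\lieT_0\subset\lieH$ be a maximal abelian subalgebra and $\lieT$ its
centralizer in $\lieG$. Then $\lieT$ is $\sigma$-invariant, with
$(+1)$-eigenspace $\lieT_0$. Since $\lieT_0$ is central in $\lieT$ and brackets
of $(-1)$-eigenvectors lie in $\lieT_0$, the Lie algebra $\lieT$ is nilpotent.
As a subalgebra of $\lieG$ it is therefore abelian. A generic $\xi\in\lieT_0$
has centralizer $\lieT$ in $\lieG$. Its centralizer in $\LieG$ is connected,
and so is the maximal torus $\LieT$ with Lie algebra $\lieT$.

Let $h\in\LieH$. By the first paragraph there is $h_0\in\LieH_0$ with
$\Ad(h)\xi=\Ad(h_0)\xi$. Then $t=h_0^{-1}h$ lies in $\LieT\cap\LieH$, and it
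suffices to show that $t\in\LieH_0$.

The involution $\sigma$ preserves $\LieT$ and fixes $\xi$. Hence it permutes
the simple roots $\alpha_1,\dots,\alpha_l:\LieT\to S^1$ of the Weyl chamber
containing $\xi$. Since $\sigma(t)=t$, we can choose real numbers $a_j$ with
$\alpha_j(t)=e^{ia_j}$ that are constant on the orbits of this permutation.
There is a unique $\eta\in\lieT\cap[\lieG,\lieG]$ with $d\alpha_j(\eta)=ia_j$
for all $j$. By uniqueness $\eta$ is fixed by $\sigma$, so
$\exp\eta\in\LieH_0$. The element $t\exp(-\eta)\in\LieH$ lies in the kernel of
all roots and is therefore central in $\LieG$. A central element that fixes $o$
fixes every point of $P$. As $\LieG$ acts effectively, $t=\exp\eta\in\LieH_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:symmetric}]
Obviously (iii) implies (ii), and (ii) implies (i) by \textsc{Hopf}'s theorem.
If (i) holds, then $H^*(P)$ is generated by classes of odd degrees. By Lemmata
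\ref{LEM:oriented} and \ref{LEM:connected} the group $\LieH$ is connected, and
the top cohomology of $P$ is spanned by $v_1\cdots v_\rho$ for a homogeneous
basis $v_1,\dots,v_\rho$ of $V$. Lemma \ref{LEM:cartan} gives
$\deg\theta=2^\rho$. Since $\deg\Theta_x=(-1)^{\dim P}$, the canonical product
is a $\Gamma$-structure.
\end{proof}

\begin{rem}
The degree of $\theta$ is now known on every compact oriented symmetric space.
It is $2^\rho$ if the rational cohomology is free, and zero otherwise. This
agrees with the values that \textsc{Araki} \cite{Ar} found for the spaces of
splitting rank and for $\LieSU_{2n+1}/\LieSO_{2n+1}$.
\end{rem}

\begin{rem}
Orientability is needed for the connectedness of $\LieH$. The real projective
plane has the free rational cohomology algebra $\Q$, while its isotropy group
in the transvection group $\LieSO_3$ has two components.
\end{rem}

\end{document}
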